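\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathsf g}
\newcommand{\q}{\mathsf q}
\newcommand{\cs}{\mathsf c}
\newcommand{\es}{\mathsf e_{N,\sigma}}
\newcommand{\ep}{\varepsilon_{N,\sigma}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\ux}{\underline x_N}
\DeclareMathOperator{\dv}{div}

\title[Riesz flows, uniformly in time and temperature]{Sharp mean-field convergence for periodic Riesz flows, uniformly in time and temperature}
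\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ particles on $\T^d$ with Riesz interaction of exponent $d-2\le s<d$ at temperature $\sigma\ge0$. Chodron de Courcel, Rosenzweig and Serfaty proved a uniform-in-time bound on the modulated free energy of the gradient flow. Their error is $N^{s/d-1}$, and their constant degenerates as $\sigma\to0$. We prove the bound with one constant for all $\sigma\in[0,\infty)$, for gradient and mixed flows, and for positive H\"older data. The error is an explicit function of $(N,\sigma)$, which we show to be optimal for all $s>0$ and $\sigma\le1$. In that range, chaos propagates in relative entropy uniformly in time if and only if $\sigma N^{1-s/d}\to\infty$. Examples show that positivity of the datum cannot be dropped and that the initial error need not decay.
\end{abstract}
\maketitle

\section{Introduction}

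\subsection{The problem}
We study the large $N$ behavior, at all times and all temperatures, of the system
\begin{equation}\label{SDE}
dx_i^t=\frac1N\sum_{j\ne i}\M\nabla\g(x_i^t-x_j^t)\,dt+\sqrt{2\sigma}\,dW_i^t,\qquad 1\le i\le N,
\end{equation}
on $\T^d=\R^d/\mathbb Z^d$. Here $d\ge1$, $N\ge2$, and the $W_i$ are independent Brownian motions. The temperature $\sigma\ge0$ may depend on $N$. The matrix is $\M=-\I+\mathbb J$ with $\mathbb J$ antisymmetric, so the dynamics are \emph{gradient} if $\mathbb J=0$ and \emph{mixed} otherwise. The interaction is the repulsive periodic Riesz potential
\[
|\nabla|^{d-s}\g=\cs(\delta_0-1),\qquad \int_{\T^d}\g=0,\qquad d-2\le s<d.
\]
The constant $\cs>0$ is chosen so that near the origin, up to a smooth function, $\g$ equals $|x|^{-s}$ if $s>0$, $-\log|x|$ if $s=0$, and $-|x|^{-s}$ if $s<0$. The last case occurs only for $d=1$. The exponent $s=d-2$ is the \emph{Coulomb} case, and larger exponents are \emph{super-Coulomb}.

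The law $f_N^t$ of $\ux^t=(x_1^t,\dots,x_N^t)$ is governed by the Liouville equation
\begin{equation}\label{liou}
\partial_tf_N=-\sum_{i=1}^N\dv_{x_i}\Big(\frac{f_N}N\sum_{j\ne i}\M\nabla\g(x_i-x_j)\Big)+\sigma\sum_{i=1}^N\Delta_{x_i}f_N.
\end{equation}
The mean-field problem is to compare the empirical measure $\mu_N=\frac1N\sum_i\delta_{x_i}$ with $\mu^t$, and $f_N^t$ with $(\mu^t)^{\otimes N}$, where
\begin{equation}\label{lim}
\partial_t\mu=-\dv(\mu\,\M\nabla\g*\mu)+\sigma\Delta\mu,\qquad\mu|_{t=0}=\mu^0.
\end{equation}

On bounded time intervals, this problem was treated without noise by the modulated energy method of Duerinckx \cite{Du} and Serfaty \cite{Se}. Bresch, Jabin and Wang \cite{BJW} treated gradient flows with noise by combining it with the relative entropy method of \cite{JW}. Uniform-in-time estimates at fixed $\sigma>0$ are due to Rosenzweig and Serfaty \cite{RS1} for $s<d-2$, and to Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS} for $d-2\le s<d$. In dimension one, convexity gives another route \cite{BO,GLM}.

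The proof in \cite{CRS} relies on the smoothing of $\sigma\Delta$, and its constants blow up as $\sigma\to0$. Remark 1.8 there raises the question of zero temperature and announces an answer for the planar Coulomb flow. Lee and Ghosal \cite{LG} recently obtained constants independent of $\sigma\ge0$ for Coulomb gradient flows in $d\ge2$. They work with positive $C^4$ data and the error of \cite{CRS}, and they allow a nonuniform target density, which we do not consider. For super-Coulomb interactions in $d\ge2$, we know of no published estimate that is uniform in both time and temperature.

\subsection{The modulated free energy method}
For a symmetric kernel $W$, set
\[
F_N^W(\ux,\mu):=\frac12\iint_{x\ne y}W(x,y)\,d(\mu_N-\mu)^{\otimes2}(x,y).
\]
The \emph{modulated energy} $F_N$ corresponds to $W=\g(x-y)$. The normalized relative entropy and the \emph{modulated free energy} are
\[
H_N(f_N|\mu^{\otimes N}):=\frac1N\int\log\frac{f_N}{\mu^{\otimes N}}\,df_N,\qquad
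E_N(f_N,\mu):=\sigma H_N(f_N|\mu^{\otimes N})+\E_{f_N}F_N(\ux,\mu).
\]
Terms multiplied by $\sigma$ are omitted when $\sigma=0$. The growth of $E_N$ along the flow is controlled by the \emph{commutator}
\[
A_N[v]:=F_N^{k_v}(\ux,\mu),\qquad k_v(x,y):=(v(x)-v(y))\cdot\nabla\g(x-y),
\]
evaluated at $v=\M u^t$, where $u^t:=\sigma\nabla\log\mu^t+\nabla\g*\mu^t$. A uniform-in-time estimate therefore needs two inputs. One is a bound on $\int_0^\infty\|\nabla u^t\|_{L^\infty}dt$. The other is a bound on the commutator by $E_N$, up to an additive error.

The error in \cite[Theorem 1.2]{CRS} is $N^{s/d-1}$, with a logarithmic correction if $s=0$. It comes from inequalities valid for every configuration \cite{RS2}, and it is optimal for such inequalities; see also \cite{HRS}. At fixed positive temperature, the entropy allows a smaller error. The order $N^{-1}$ was obtained by Delgadino and Gvalani \cite{DG} for $s=0$. For $s<d/2$ it was obtained by Wang and Zhao \cite{WZ} and by Delgadino, Gvalani and Rosenzweig \cite{DGR}. The last two papers also estimate the static partition function at low temperature for $s<d/2$, and \cite{DGR} shows that it diverges with $N$ when $s\ge d/2$.

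Our error connects these regimes. Define
\begin{equation}\label{scales}
\theta:=\max\big(N^{\frac sd-1},\min(\sigma,1)\big),\qquad \ell:=\theta^{\frac1{d-s}},\qquad n:=N\ell^d\ge1.
\end{equation}
Thus $\ell$ is the screening length, and $n$ is the typical number of particles in a cube of side $\ell$. Set
\begin{equation}\label{rate}
\ep:=\theta\,\omega(n),\qquad
\omega(n):=\begin{cases}n^{-1},&s<d/2,\\ n^{-1}(1+\log n),&s=d/2,\\ n^{1-d/s},&s>d/2.\end{cases}
\end{equation}
If $\sigma\le N^{s/d-1}$, then $\ep=N^{s/d-1}$. If $N^{s/d-1}\le\sigma\le1$, then in the three cases $\ep$ equals
\[
\frac{\sigma^{-\frac s{d-s}}}N,\qquad\frac{1+\log(N\sigma^2)}{N\sigma},\qquad(N\sigma)^{1-\frac ds}.
\]
For $s\le0$ we also need a self-energy correction,
\[
\es:=\frac1{2N}\big(\log(1/\ell)\mathbf 1_{s=0}+\g(0)\mathbf 1_{s<0}\big).
\]

\subsection{Main theorems}
A \emph{regular solution} of \eqref{lim} is a positive continuous distributional solution on $[0,\infty)\times\T^d$ such that $\nabla^2\g*\mu$ and $\sigma\nabla^2\mu$ belong to $L^1_{\rm loc}([0,\infty),C(\T^d))$.

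\begin{thm}\label{thm:PDE}
Let $d-2\le s<d$ and $0<\gamma<1$. Let $\mu^0\in C^\gamma(\T^d)$ be a probability density with $\kappa:=\inf\mu^0>0$. For every $\sigma\ge0$, equation \eqref{lim} has a unique regular solution. It satisfies
\begin{gather}
\kappa\le\mu^t\le\|\mu^0\|_{L^\infty},\qquad\|\mu^t-1\|_{L^\infty}\le e^{-c\kappa t}\|\mu^0-1\|_{L^\infty},\label{Linf}\\
\int_0^\infty\big(\|\nabla^2\g*\mu^t\|_{L^\infty}+\sigma\|\nabla^2\log\mu^t\|_{L^\infty}\big)\,dt\le C.\label{Lip}
\end{gather}
Here $c>0$ depends only on $d,s$, and $C$ depends only on $d,s,\M,\gamma,\kappa,\|\mu^0\|_{C^\gamma}$.
\end{thm}

\begin{thm}\label{thm:main}
Let $\mu$ be as in Theorem \ref{thm:PDE}, and let $f_N$ be an entropy solution of \eqref{liou} in the sense of Definition \ref{def:ent}. Set
\[
\Ec_N^t:=E_N(f_N^t,\mu^t)+\es+\mathsf C\,\ep,
\]
where $\mathsf C=\mathsf C(d,s,\|\mu^0\|_{L^\infty})$ is the constant of Proposition \ref{prop:FI}. There is a constant $\mathcal A$, depending only on $d,s,\M,\gamma,\kappa,\|\mu^0\|_{C^\gamma}$, such that
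\begin{equation}\label{main}
\Ec_N^t\le\mathcal A\,\Ec_N^0\qquad\text{for all }t\ge0,\ \sigma\ge0,\ N\ge2.
\end{equation}
Moreover,
\begin{equation}\label{coer}
\sigma H_N\big(f_N^t|(\mu^t)^{\otimes N}\big)+\E_{f_N^t}\|\mu_N-\mu^t\|_{\dot H^{s/2-d}}^2\le C_{d,s}\,\Ec_N^t.
\end{equation}
If $f_N^0=(\mu^0)^{\otimes N}$, then $\Ec_N^0\le\es+\mathsf C\ep$.
\end{thm}

Part (i) of the next theorem shows that the error is sharp in the sense of \cite{CRS}: it is the size of the minimum of the functional. Part (ii) shows that, for $s>0$, no choice of initial law gives a better uniform-in-time entropy bound.

\begin{thm}\label{thm:sharp}
Let $0\le\sigma\le1$ and $N\ge2$. The following hold with $c,C>0$ depending only on $d,s$.
\begin{enumerate}
\item[(i)] If $s>0$, then $-C\ep\le\inf_{f_N}E_N(f_N,1)\le-c\,\ep$. If $s=0$, then $|\inf_{f_N}E_N(f_N,1)+\es|\le C/N$.
\item[(ii)] If $s>0$ and $\sigma>0$, then every pair $(f_N,\mu)$ as in Theorem \ref{thm:main} satisfies
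\[
\limsup_{t\to\infty}H_N\big(f_N^t|(\mu^t)^{\otimes N}\big)\ge c\,\omega(n).
\]
\end{enumerate}
\end{thm}

Theorems \ref{thm:main} and \ref{thm:sharp} immediately give the following.

\begin{cor}
Let $s>0$ and $f_N^0=(\mu^0)^{\otimes N}$. Uniformly in $N\ge2$ and $N^{s/d-1}\le\sigma\le1$,
\[
\sup_{t\ge0}H_N\big(f_N^t|(\mu^t)^{\otimes N}\big)\asymp\omega\big(N\sigma^{\frac d{d-s}}\big).
\]
Along a sequence $\sigma_N\in(0,1]$, this supremum tends to zero if and only if $\sigma_NN^{1-s/d}\to\infty$.
\end{cor}

Two natural strengthenings of Theorem \ref{thm:main} are false.

\begin{prop}\label{prop:ex}
Let $\sigma=0$ and $\M=-\I$.
\begin{enumerate}
\item[(i)] If $d\ge2$ and $\mu\equiv1$, there are stationary solutions of \eqref{SDE} with $\Ec_N^t=\Ec_N^0\ge c>0$ for all $N$. So $\mathcal A$ cannot be replaced by a function of $t$ tending to zero, even at the cost of an additive error vanishing as $N\to\infty$.
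\item[(ii)] If $d\ge3$ and $s=d-2$, there is a smooth global solution $\mu\ge0$ of \eqref{lim} for which \eqref{main} fails, whatever the constants $\mathcal A$ and $\mathsf C$. So the hypothesis $\inf\mu^0>0$ cannot be removed.
\end{enumerate}
\end{prop}

\begin{remark}
For $s\ge0$ one has $\ep\le2N^{s/d-1}$ and $\es\le\frac{\log N}{2dN}\mathbf 1_{s=0}$. Hence \eqref{main} recovers the uniform-in-time bound of \cite[Theorem 1.2]{CRS}, without the assumptions $\sigma>0$, $\M=-\I$ and $\mu^0\in W^{2,\infty}$. At $\sigma=0$ one may take $f_N^t=\delta_{\ux^t}$, so \eqref{main} holds along each trajectory. At fixed $\sigma>0$ and $s\ge d/2$, the errors $N^{-1}\log N$ and $N^{1-d/s}$ improve on $N^{s/d-1}$ by a power of $N$.
\end{remark}

\begin{remark}
We do not prove a lower bound on the entropy for $s\le0$. Nor do we claim that the rates implied for fixed marginals, or for the Sobolev norm in \eqref{coer}, are optimal. The range $s<d-2$ is not covered. There the maximum principle used below is unavailable; see \cite{CCCF} for local relaxation results at $\sigma=0$.
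\end{remark}

\subsection{Comments on the proof}
Theorem \ref{thm:PDE} uses the dissipation produced by the repulsion instead of the noise. For $s>d-2$, we show that a H\"older seminorm of small exponent is nonincreasing. This is a modulus of continuity argument in the manner of Kiselev, Nazarov and Volberg \cite{KNV}. Small exponents were used for critical SQG in \cite{CTV}, and velocity increments were controlled by the dissipation in \cite{DKSV}. A related one-dimensional system was treated in \cite{DKRT}. H\"older regularity of weak solutions at $\sigma=0$ goes back to \cite{CSV}. We then freeze coefficients along a trajectory, as is customary for drift-diffusion equations \cite{Si}. The remainder is a product of two increments, which yields \eqref{Lip} in one step.

For Theorem \ref{thm:main}, the main step is a decomposition of $\g+k_v$, for $\|\nabla v\|_{L^\infty}$ small, into a positive definite kernel and a \emph{nonnegative} short-range kernel. It holds at every length scale. Truncations of integral representations of $\g$ appear in \cite{HRS,WZ,DGR}. To handle $k_v$ with $v$ merely Lipschitz, we combine the stress-energy identity of \cite{Se} with a commutator of DiPerna--Lions type \cite{DL}. Below the screening length the short-range kernel is weakly coupled, and we bound its partition function by adding one particle at a time. For square-integrable kernels, bounds of this kind are proved by other methods in \cite{WZ,DGR} and in the work of Duerinckx and Jabin discussed there.

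Theorem \ref{thm:sharp} uses trial laws built by successive bisections of the torus. Dyadic partitions are used in a different way for the lower bounds of \cite{DGR}.

\subsection{Organization of the paper}
Section \ref{sec:pot} collects facts about $\g$. Section \ref{sec:PDE} treats the mean-field equation, and Section \ref{sec:FI} proves the functional inequalities. Section \ref{sec:MFE} completes the proofs of Theorems \ref{thm:PDE} and \ref{thm:main}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} and Proposition \ref{prop:ex}. Entropy solutions are constructed in the appendix.

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, constants are independent of $N$, $\sigma$ and $t$. Functions on $\T^d$ are identified with periodic functions on $\R^d$, and $[\,\cdot\,]_\beta$ is the H\"older seminorm on $\R^d$. The collision set, where $x_i=x_j$ for some $i\ne j$, is denoted by $\triangle_N$. A probability measure on $(\T^d)^N$ is \emph{admissible} if it does not charge $\triangle_N$ and has finite free energy
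\[
\Fc_N(f_N):=\frac\sigma N\int f_N\log f_N+\frac1{2N^2}\E_{f_N}\sum_{i\ne j}\g(x_i-x_j).
\]
Infima over $f_N$ are taken over admissible measures. We use the Donsker--Varadhan inequality
\begin{equation}\label{DV}
\E_{f_N}\Psi\le NH_N(f_N|\mu^{\otimes N})+\log\int e^\Psi d\mu^{\otimes N}.
\end{equation}

\section{Riesz potentials and the heat kernel}\label{sec:pot}
Put
\[
a:=\frac{d-s}2\in(0,1],\qquad\alpha:=2-2a\in[0,2),\qquad c_a:=\frac{\cs}{\Gamma(a)}.
\]
Let $G_t$ be the heat kernel of $\R^d$ and $p_t$ its periodization. Then $\g=c_a\int_0^\infty t^{a-1}(p_t-1)\,dt$. The potential is bounded below and smooth away from the origin, and $|x||\nabla\g(x)|\lesssim1+|\g(x)|$. Here $|x|$ is the distance to the origin in $\T^d$. We have $p_t(0)\ge1$ and
\begin{equation}\label{heat}
p_t\le(t'/t)^{d/2}p_{t'}\quad(t\le t'),\qquad p_t(x)\lesssim t^{-d/2}e^{-c|x|^2/t}\quad(t\le4).
\end{equation}
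Estimating each Gaussian in the periodization gives, for Lipschitz $v$,
\begin{equation}\label{heatv}
|v(x)-v(y)|\,\big(t^{-1/2}p_t+|\nabla p_t|\big)(x-y)\lesssim\|\nabla v\|_{L^\infty}\,p_{2t}(x-y).
\end{equation}

For $r>0$ we split $\g=\g_r+\q_r-m_r$, where
\[
\g_r:=c_a\int_{r^2}^\infty t^{a-1}(p_t-1)\,dt,\qquad\q_r:=c_a\int_0^{r^2}t^{a-1}p_t\,dt,\qquad m_r:=\int\q_r=\frac{c_a}a\,r^{d-s}.
\]
The function $\g_r$ is smooth. Its Fourier coefficients are nonnegative and nonincreasing in $r$, and
\begin{equation}\label{four}
\widehat{\g_{2r}}(k)\gtrsim|k|^{s-d}\qquad\text{for }0<|k|\le1/r.
\end{equation}
If $s=0$, then $c_a=(4\pi)^{d/2}/2$. Since $p_t(0)=(4\pi t)^{-d/2}+O(1)$ for $t\le1$, we obtain, for $r\le1$,
\begin{equation}\label{diag}
\g_r(0)\le\begin{cases}Cr^{-s},&s>0,\\ \log(1/r)+C,&s=0,\\ \g(0),&s<0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:virial}
For $0<r\le1$ and $m\ge1$, one has $\int_{\T^d}\min\big(\q_r,\,r^s\q_r^2/m\big)\lesssim r^{d-s}\omega(m)$.
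\end{lemma}
\begin{proof}
If $s<d/2$, Minkowski's inequality gives $\|\q_r\|_{L^2}\lesssim\int_0^{r^2}t^{a-1-d/4}dt\lesssim r^{d/2-s}$, which suffices. If $s\ge d/2$, then $\q_r(x)\lesssim|x|^{-s}e^{-c|x|^2/r^2}$ by \eqref{heat}. Use the first term of the minimum for $|x|\le rm^{-1/s}$ and the second term elsewhere. The integral is then at most
\[
Cr^{d-s}\Big(m^{1-d/s}+\frac1m\int_{m^{-1/s}}^\infty\rho^{d-2s-1}e^{-c\rho^2}d\rho\Big)\lesssim r^{d-s}\omega(m).\qedhere
\]
\end{proof}

\section{Well-posedness and derivative estimates for the mean-field equation}\label{sec:PDE}
Let $b:=\M\nabla\g*\mu$ and $K:=\|\mu^0\|_{L^\infty}$. Since $\mathbb J$ is antisymmetric, $\dv b=\cs\Lambda^\alpha\mu$. Here $\Lambda^0\mu:=\mu-1$, and for $\alpha>0$,
\[
\Lambda^\alpha\mu(x):=|\nabla|^\alpha\mu(x)=C_\alpha\,\mathrm{p.v.}\int_{\R^d}\frac{\mu(x)-\mu(x+z)}{|z|^{d+\alpha}}\,dz.
\]
Thus \eqref{lim} reads
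\begin{equation}\label{nondiv}
\partial_t\mu+b\cdot\nabla\mu+\cs\,\mu\Lambda^\alpha\mu=\sigma\Delta\mu.
\end{equation}
Until Section \ref{ssec:exist}, $\mu$ is a smooth positive solution of unit mass on $[0,T]$. All constants are independent of $T$.

\subsection{$L^\infty$ and H\"older control}
At a maximum point $x$ of $\mu^t$, the integrand defining $\Lambda^\alpha\mu^t(x)$ is nonnegative. Restricting it to $z\in[-\frac12,\frac12]^d$ gives $\Lambda^\alpha\mu^t(x)\ge c(\max\mu^t-1)$. Likewise $\Lambda^\alpha\mu^t\le-c(1-\min\mu^t)$ at a minimum point. Both bounds are trivial if $\alpha=0$. Hence, for a.e.\ $t$,
\[
\frac d{dt}\max\mu^t\le-c(\max\mu^t-1),\qquad\frac d{dt}\min\mu^t\ge c\,(\min\mu^t)(1-\min\mu^t).
\]
This proves \eqref{Linf}.

\begin{lemma}\label{lem:holder}
There are $\beta\in(0,\gamma]$ and $C$, depending only on $d,s,\M,\gamma,\kappa,\|\mu^0\|_{C^\gamma}$, such that $[\mu^t]_\beta\le C$ on $[0,T]$.
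\end{lemma}
\begin{proof}
Let $\beta\le\min(\gamma,\frac12)$. The function $h(t):=[\mu^t]_\beta$ is Lipschitz. Fix $t\in(0,T)$ at which it is positive and differentiable. The seminorm is attained at some $x\ne y$ in $\R^d$. Put
\[
\xi:=|x-y|,\qquad\delta:=\mu(x)-\mu(y)=h\xi^\beta\le K,\qquad w(z):=\delta-\mu(x+z)+\mu(y+z).
\]
Then $w\ge0$ and $w(0)=0$, so $\Delta\mu(x)\le\Delta\mu(y)$. Also $\nabla\mu(x)=\nabla\mu(y)$, and this vector has length $\beta\delta/\xi$. Equation \eqref{nondiv} gives
\begin{equation}\label{touch}
\xi^\beta h'=\partial_t\big(\mu(x)-\mu(y)\big)\le\frac{\beta\delta}\xi|b(x)-b(y)|-\cs\,\mu(y)D-\cs\,\delta\,\Lambda^\alpha\mu(x),
\end{equation}
where $D:=\Lambda^\alpha\mu(x)-\Lambda^\alpha\mu(y)$. We will use that, uniformly in $\beta$,
\begin{equation}\label{smooth}
\|\nabla^ke^{\tau\Delta}\mu\|_{L^\infty}\lesssim h\,\tau^{(\beta-k)/2},\qquad k=1,2.
\end{equation}

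\emph{The case $\alpha>0$.} Assume also that $\beta\le\alpha/2$. Now $D=C_\alpha\int w(z)|z|^{-d-\alpha}dz$. We claim that, with constants independent of $\beta$,
\begin{equation}\label{three}
\delta\xi^{-\alpha}\lesssim D,\qquad|b(x)-b(y)|\lesssim\xi D,\qquad-\Lambda^\alpha\mu(x)\le C\beta D.
\end{equation}

For the first bound take $\tau=L^2\xi^2$ with $L\ge1$. By \eqref{smooth},
\[
\int G_\tau w=\delta-\big(e^{\tau\Delta}\mu(x)-e^{\tau\Delta}\mu(y)\big)\ge\delta(1-CL^{-1/2})\ge\frac\delta2
\]
for $L$ large, depending only on $d$. Since $G_\tau(z)\lesssim\tau^{\alpha/2}|z|^{-d-\alpha}$, the bound follows.

For the second, write $\nabla\g*\mu=c_a\int_0^\infty\tau^{a-1}\nabla e^{\tau\Delta}\mu\,d\tau$. By \eqref{smooth}, the times $\tau\ge\xi^2$ contribute to $|b(x)-b(y)|$ at most
\[
C\xi h\int_{\xi^2}^\infty\tau^{-1-(\alpha-\beta)/2}d\tau\lesssim\xi\cdot\delta\xi^{-\alpha}\lesssim\xi D.
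\]
For $\tau\le\xi^2$ we use $\nabla e^{\tau\Delta}\mu(x)-\nabla e^{\tau\Delta}\mu(y)=\int w\nabla G_\tau$ together with
\[
\int_0^{\xi^2}\tau^{a-1}|\nabla G_\tau(z)|\,d\tau\le\xi\int_0^\infty\tau^{a-3/2}|\nabla G_\tau(z)|\,d\tau=C\xi|z|^{-d-\alpha}.
\]
Since $w\ge0$, these times also contribute at most $C\xi D$.

For the third, $\mu(x+z)-\mu(x)\le h(|x-y+z|^\beta-\xi^\beta)$. With $e=(x-y)/\xi$, rescaling gives
\[
-\Lambda^\alpha\mu(x)\le C_\alpha\,\delta\xi^{-\alpha}\ \mathrm{p.v.}\int\frac{|e+z|^\beta-1}{|z|^{d+\alpha}}\,dz.
\]
On $|z|\le\frac12$ the numerator is $\beta\,e\cdot z+O(\beta|z|^2)$. Elsewhere it is at most $(1+|z|)^\beta-1\le\frac{2\beta}\alpha(1+|z|)^{\alpha/2}$, by convexity in $\beta$. So the integral is at most $C\beta$, and \eqref{three} is proved.

Inserting \eqref{three} in \eqref{touch} gives $\xi^\beta h'\le(C\beta K-\cs\kappa)D$. Hence $h$ is nonincreasing once $\beta\le\cs\kappa/(CK)$.

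\emph{The case $\alpha=0$.} Now $D=\delta\ge0$. Let $m(t):=Ke^{-c\kappa t}$, which bounds $\|\mu^t-1\|_{L^\infty}$. Then \eqref{touch} gives $h'\le(\|\nabla b\|_{L^\infty}+\cs m)h$, while
\[
\|\nabla b\|_{L^\infty}\lesssim\int_0^\infty\|\nabla^2e^{\tau\Delta}\mu\|_{L^\infty}d\tau\lesssim m+\int_0^1\min(m,h\tau^{\beta/2})\frac{d\tau}\tau\le C_\beta\,m\log\Big(e+\frac hm\Big).
\]
So $Y=\log(e+h)$ satisfies $Y'\le C(1+t)e^{-c\kappa t}Y$, and $Y$ is bounded.
\end{proof}

\subsection{Time-integrated derivative estimates}
Fix a radial $\varphi\in C_c^\infty(\R^d)$, supported in $\frac12\le|\zeta|\le2$, with $\sum_{j\ge0}\varphi(2^{-j}\zeta)=1$ for $|\zeta|\ge1$. Let $\mu_j:=\varphi(2^{-j}|\nabla|)\mu$, so that $\mu-1=\sum_{j\ge0}\mu_j$. Put $\lambda_j:=2^{j\alpha}+\sigma4^j$.

\begin{lemma}\label{lem:LP}
With $\beta$ and the dependence of $C$ as in Lemma \ref{lem:holder},
\begin{equation}\label{LP}
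\lambda_j\int_0^T\|\mu_j^t\|_{L^\infty}dt\le C2^{-j\beta}\qquad\text{for all }j\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $(t,x)$, and let $X$ solve $\dot X(\tau)=b^\tau(X(\tau))$ with $X(t)=x$. Write $\tilde\mu^\tau(z):=\mu^\tau(X(\tau)+z)$, and define $\tilde b$ in the same way. Since $\dv b=\cs\Lambda^\alpha\mu$,
\[
\partial_\tau\tilde\mu+\cs\,\tilde\mu^\tau(0)\Lambda^\alpha\tilde\mu-\sigma\Delta\tilde\mu=-\dv R,\qquad R^\tau:=\big(\tilde\mu^\tau-\tilde\mu^\tau(0)\big)\big(\tilde b^\tau-\tilde b^\tau(0)\big).
\]
The coefficients on the left do not depend on $z$. By Lemma \ref{lem:holder}, $|R^\tau(z)|\lesssim\|\nabla b^\tau\|_{L^\infty}|z|^{1+\beta}$ on $\R^d$.

Let $\Phi_\tau$ be the even Schwartz function with Fourier transform
\[
\varphi(2^{-j}\zeta)\exp\Big(-\cs|\zeta|^\alpha\int_\tau^t\tilde\mu^{\tau'}(0)\,d\tau'-\sigma(t-\tau)|\zeta|^2\Big).
\]
Duhamel's formula gives
\[
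\mu_j^t(x)=\int_{\R^d}\Phi_0\,\tilde\mu^0\,dz+\int_0^t\int_{\R^d}\nabla\Phi_\tau\cdot R^\tau\,dz\,d\tau.
\]
For $p,q\ge0$, each derivative of $\varphi(\zeta)e^{-p|\zeta|^\alpha-q|\zeta|^2}$ is $O(e^{-c(p+q)})$. Rescaling and using $\tilde\mu\ge\kappa$, we find
\[
\int_{\R^d}\big(|z|^\beta|\Phi_\tau|+|z|^{1+\beta}|\nabla\Phi_\tau|\big)dz\lesssim2^{-j\beta}e^{-c\lambda_j(t-\tau)}.
\]
Since $\int\Phi_0=0$, it follows that
\[
\|\mu_j^t\|_{L^\infty}\lesssim2^{-j\beta}\Big(e^{-c\lambda_jt}+\int_0^te^{-c\lambda_j(t-\tau)}\|\nabla b^\tau\|_{L^\infty}d\tau\Big).
\]
Let $B:=\sum_j2^{j\alpha}\int_0^T\|\mu_j^t\|_{L^\infty}dt$, which is finite by smoothness. Bernstein's inequality gives $\int_0^T\|\nabla b^t\|_{L^\infty}dt\lesssim B$. Integrating the last display in time,
\begin{equation}\label{LP2}
\lambda_j\int_0^T\|\mu_j^t\|_{L^\infty}dt\le C2^{-j\beta}(1+B).
\end{equation}
Use \eqref{LP2} for $j\ge j_0$ and \eqref{Linf} for $j<j_0$. This gives $B\le C_{j_0}+C2^{-j_0\beta}(1+B)$. Choosing $j_0$ large yields $B\le C$, and \eqref{LP} follows from \eqref{LP2}.
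\end{proof}

Summing \eqref{LP} over $j$ bounds $\int_0^T(\|\nabla^2\g*\mu\|_{L^\infty}+\sigma\|\nabla^2\mu\|_{L^\infty})dt$. The bound \eqref{Lip} on $[0,T]$ then follows from \eqref{Linf} and
\begin{equation}\label{landau}
\|\nabla\psi\|_{L^\infty}^2\lesssim\|\psi\|_{L^\infty}\|\nabla^2\psi\|_{L^\infty}.
\end{equation}
Applying \eqref{landau} to $\g*\mu$ also gives $\int_0^T\|b\|_{L^\infty}^2dt\le C$.

\subsection{Global existence}\label{ssec:exist}
First let $\sigma>0$ and let $\mu^0$ be smooth. The nonlinearity has order $\max(1,\alpha)<2$, so the usual contraction argument gives a local smooth solution; compare \cite[Section 3.1]{CRS}. It is positive by the linear maximum principle. For large integers $m$, the product estimate in $H^m$ gives
\[
\frac12\frac d{dt}\|\mu\|_{H^m}^2+\sigma\|\nabla\mu\|_{H^m}^2\le C\|\nabla\mu\|_{H^m}\big(\|\mu\|_{L^\infty}\|\mu\|_{H^{m+\alpha-1}}+\|b\|_{L^\infty}\|\mu\|_{H^m}\big).
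\]
Since $\alpha-1<1$, interpolation yields $\frac d{dt}\|\mu\|_{H^m}^2\le C_{\sigma,m,K}(1+\|b\|_{L^\infty}^2)\|\mu\|_{H^m}^2$. The solution is therefore global.

In general, solve with datum $p_\epsilon*\mu^0$ and temperature $\sigma+\epsilon$. The estimates above are uniform in $\epsilon$. On bounded time intervals the solutions are bounded in $C^\beta$ and, by the equation, equicontinuous in time with values in $H^{-2}$. So a subsequence converges locally uniformly as $\epsilon\to0$. The limit satisfies \eqref{Linf}, and by Fatou's lemma it satisfies \eqref{LP} with $T=\infty$. Hence it has the regularity required of a regular solution and satisfies \eqref{Lip}. Each dyadic block converges and \eqref{LP} controls the tails, so the velocities converge in $L^1_{\rm loc}([0,\infty),L^\infty)$. The limit therefore solves \eqref{lim}.

This proves Theorem \ref{thm:PDE} except for uniqueness, which is shown in Section \ref{ssec:gron}.

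\section{Functional inequalities at arbitrary temperature}\label{sec:FI}

\begin{prop}\label{prop:FI}
Let $\mu\le K$ be a probability density, let $\sigma\ge0$, and let $f_N$ be admissible. There is $\mathsf C=\mathsf C(d,s,K)$ such that $\Ec:=E_N(f_N,\mu)+\es+\mathsf C\ep$ satisfies
\begin{gather}
\sigma H_N(f_N|\mu^{\otimes N})+\E_{f_N}\|\mu_N-\mu\|_{\dot H^{s/2-d}}^2\le C_{d,s}\,\Ec,\label{FI1}\\
|\E_{f_N}A_N[v]|\le C_{d,s}\|\nabla v\|_{L^\infty}\,\Ec\qquad\text{for every Lipschitz }v.\label{FI2}
\end{gather}
\end{prop}

The proof rests on two lemmas.

\subsection{Splitting the perturbed kernel}
For a kernel $W$ and a signed measure $\nu$, write $W[\nu]:=\iint W\,d\nu^{\otimes2}$. Functions of one variable are regarded as convolution kernels.

\begin{lemma}\label{lem:split}
There are $\eta,C>0$, depending only on $d,s$, with the following property. If $\|\nabla v\|_{L^\infty}\le\eta$ and $0<r\le1$, then off the diagonal
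\[
\g+k_v=P+S-\tfrac12(m_r+m_{2r}),
\]
where $P$ and $S$ are symmetric and
\begin{enumerate}
\item[(i)] $P$ is continuous and $P(x,x)\le\g_r(0)+Cr^{-s}$;
\item[(ii)] $P[\nu]\ge\frac12\g_{2r}[\nu]$ for every finite signed measure $\nu$ of zero mass;
\item[(iii)] $0\le S\le2\q_{2r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $k_v=k'+k''$, where $k'$ and $k''$ are defined like $k_v$ with $\g_r$ and $\q_r$ in place of $\g$. By \eqref{heatv}, $|k''|\lesssim\eta\,\q_{2r}$.

Let $Q:=e^{r^2\Delta/2}$. On measures of zero mass, convolution with $\g_r$ equals $Q\mathsf YQ$, where $\mathsf Y$ has symbol
\begin{equation}\label{Y}
c_a\int_0^\infty(t+r^2)^{a-1}e^{-t|\zeta|^2}dt=\int_{[0,\infty)}\frac{\mathfrak m(d\lambda)}{\lambda+|\zeta|^2}\le\cs|\zeta|^{-2a}.
\end{equation}
The measure $\mathfrak m$ is positive: it is $\cs\delta_0$ if $a=1$, and $\frac{c_a}{\Gamma(1-a)}\lambda^{-a}e^{-\lambda r^2}d\lambda$ if $a<1$.

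Given $\nu$ of zero mass, set
\[
\rho:=Q\nu,\qquad T_x(z):=p_{r^2/2}(z-x)\,(v(x)-v(z)),\qquad T:=\int T_x\,d\nu(x).
\]
Then $Q(v\nu)=v\rho+T$ and $\g_r[\nu]=\int\rho\,\mathsf Y\rho$. Moreover,
\begin{equation}\label{kprime}
k'[\nu]=2\int v\cdot\nabla Q\mathsf Y\rho\,d\nu=2\int\rho\,v\cdot\nabla\mathsf Y\rho+2\int T\cdot\nabla\mathsf Y\rho.
\end{equation}
For $h=(\lambda-\Delta)^{-1}\rho$, integration by parts gives
\[
\int\rho\,v\cdot\nabla h=\int\nabla v:\nabla h\otimes\nabla h-\frac12\int(\dv v)\big(\lambda h^2+|\nabla h|^2\big).
\]
The modulus of this is at most $C\eta\int\rho h$. Integrating against $\mathfrak m$, we see that the first term on the right of \eqref{kprime} is at least $-C\eta\,\g_r[\nu]$.

For the second term we use Cauchy--Schwarz, \eqref{Y}, and $|\zeta|^\alpha\le r^{-\alpha}(1+r^2|\zeta|^2)$:
\[
2\Big|\int T\cdot\nabla\mathsf Y\rho\Big|\le\frac14\g_r[\nu]+4\int(\dv T)\,\mathsf Y\dv T\le\frac14\g_r[\nu]+R[\nu],
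\]
where
\[
R(x,y):=4\cs\,r^{-\alpha}\int_{\T^d}\big(T_x\cdot T_y+r^2\,\nabla T_x:\nabla T_y\big)dz.
\]
The kernel $R$ is symmetric and continuous. For $\eta$ small we have shown that $(k'+R)[\nu]\ge-\frac12\g_r[\nu]$.

By \eqref{heatv}, $|T_x(z)|+r|\nabla T_x(z)|\lesssim\eta\,r\,p_{r^2}(z-x)$. The semigroup property and \eqref{heat} then give
\[
|R(x,y)|\lesssim\eta^2r^{d-s}p_{2r^2}(x-y)\lesssim\eta^2\min\big(\q_{2r}(x-y),\,r^{-s}\big).
\]
Since $k'$ vanishes on the diagonal, the kernels
\[
P:=\tfrac12(\g_r+\g_{2r})+k'+R,\qquad S:=\tfrac12(\q_r+\q_{2r})+k''-R
\]
satisfy (i)--(iii) for $\eta$ small.
\end{proof}

\subsection{Weakly coupled nonnegative kernels}
For a symmetric kernel $\phi$ and a probability measure $\mu$, let
\[
\bar\phi(x):=\int\phi(x,y)\,d\mu(y),\qquad\tilde\phi(x,y):=\phi(x,y)-\bar\phi(x)-\bar\phi(y)+\int\bar\phi\,d\mu.
\]

\begin{lemma}\label{lem:cavity}
If $\phi\ge0$ and $\bar\phi\le\frac18$, then
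\[
\log\int\exp\Big(-\frac1N\sum_{i<j}\tilde\phi(x_i,x_j)\Big)d\mu^{\otimes N}\le4\sup_x\int\min(\phi^2,N\phi)(x,y)\,d\mu(y).
\]
\end{lemma}
\begin{proof}
The kernel $\psi:=\phi\mathbf 1_{\phi>N}$ satisfies $\tilde\psi\ge-2\sup\bar\psi$. It therefore contributes at most $N\sup\bar\psi$ to the exponent. So it suffices to show that, for bounded $\phi$, the left side is at most $3B$, where $B:=\iint\tilde\phi^2d\mu^{\otimes2}\le\iint\phi^2d\mu^{\otimes2}$.

Norms and inner products below are those of $L^2(\mu)$. We have $\tilde\phi\ge-\frac14$. The operator $\mathsf T$ with kernel $\tilde\phi$ is the compression of the operator with kernel $\phi$ to functions of mean zero. Hence $\mathsf T1=0$, and $\|\mathsf T\|\le\frac18$ by Schur's test.

For $1\le m<N$, let $\E_m$ denote expectation under the probability measure
\[
Z_m^{-1}\exp\Big(-\frac1N\sum_{i<j\le m}\tilde\phi(x_i,x_j)\Big)\mu^{\otimes m},
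\]
and define $Z_N$ in the same way. Put
\[
\phi_i:=\tilde\phi(\cdot,x_i),\qquad U:=\frac1N\sum_{i\le m}\phi_i,\qquad U':=U-\frac{\phi_m}N.
\]
Both $U$ and $U'$ have $\mu$-mean zero and are at least $-\frac14$.

Given $x_1,\dots,x_{m-1}$, the law of $x_m$ is $z^{-1}e^{-U'}\mu$, and $z\ge1$ by Jensen's inequality. Its density is at most $e^{1/4}\le\frac43$, and $|e^{-U'}-1|\le\frac43|U'|$. Therefore
\[
\E_m\|\phi_m\|^2\le\tfrac43B,\qquad\big\|\E_m[\phi_m\,|\,x_1,\dots,x_{m-1}]\big\|=z^{-1}\big\|\mathsf T(e^{-U'}-1)\big\|\le\tfrac16\|U'\|.
\]
By exchangeability,
\[
\E_m\|U\|^2=\frac mN\E_m\langle U,\phi_m\rangle\le\frac16\E_m\|U'\|^2+\frac{4B}{3N}\le\frac13\E_m\|U\|^2+\frac{4B}{9N^2}+\frac{4B}{3N}.
\]
Hence $\E_m\|U\|^2\le3B/N$. Since $e^{-y}\le1-y+y^2$ for $y\ge-\frac14$,
\[
\frac{Z_{m+1}}{Z_m}=\E_m\int e^{-U}d\mu\le1+\frac{3B}N.
\]
As $Z_1=1$, we conclude that $\log Z_N\le3B$.
\end{proof}

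\subsection{Proof of Proposition \ref{prop:FI}}
Write $\nu=\mu_N-\mu$ and $H_N=H_N(f_N|\mu^{\otimes N})$. We first show that for $\|\nabla v\|_{L^\infty}\le\eta$,
\begin{equation}\label{master}
\frac\sigma2H_N+\E_{f_N}\big(F_N+A_N[v]\big)+\es+C_0\,\ep\ge\frac14\E_{f_N}\g_{2\ell}[\nu],
\end{equation}
with $C_0=C_0(d,s,K)$.

Apply Lemma \ref{lem:split} with $r=c_0\ell$. Here $c_0=c_0(d,s,K)\le\frac12$ is chosen so that $2Km_{2r}\le\theta/16$. Then $S\le2\q_\ell$ and $\bar S\le\theta/16$. The constant kernel $-1$ has $F_N^{-1}=\frac1{2N}\ge0$, so
\[
F_N+A_N[v]\ge F_N^P+F_N^S.
\]
Note that $\theta/N\le\theta/n=\ell^{-s}/N\le\ep$. By (i), (ii) and \eqref{diag},
\[
F_N^P=\frac12P[\nu]-\frac1{2N^2}\sum_iP(x_i,x_i)\ge\frac14\g_{2\ell}[\nu]-\es-C\ep.
\]

If $\sigma\le N^{s/d-1}$, then $\ep=\theta$. Since $S\ge0$, we have $F_N^S\ge-\sup\bar S\ge-\ep$, and \eqref{master} follows.

Otherwise $\theta\le\sigma$. Expanding the definition,
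\[
F_N^S=\frac1{N^2}\sum_{i<j}\tilde S(x_i,x_j)-\frac1{N^2}\sum_i\bar S(x_i)+\frac1{2N}\int\bar S\,d\mu\ge\frac1{N^2}\sum_{i<j}\tilde S(x_i,x_j)-\frac\theta N.
\]
The kernel $\phi=2S/\theta$ satisfies the hypotheses of Lemma \ref{lem:cavity}. That lemma and \eqref{DV} give
\[
-\frac1{N^2}\E_{f_N}\sum_{i<j}\tilde S(x_i,x_j)\le\frac\theta2H_N+CK\int\min\Big(\q_\ell,\frac{\q_\ell^2}{\theta N}\Big).
\]
Since $\theta N=n\ell^{-s}$, Lemma \ref{lem:virial} bounds the last integral by $C\theta\omega(n)=C\ep$. This proves \eqref{master}.

Set $\mathsf C:=C_0+1$. Applying \eqref{master} to $\pm\eta v/\|\nabla v\|_{L^\infty}$ gives \eqref{FI2}. Taking $v=0$ gives
\[
\Ec\ge\frac\sigma2H_N+\ep+\frac14\E_{f_N}\g_{2\ell}[\nu].
\]
By \eqref{four}, this controls the frequencies $|k|\le1/\ell$ in \eqref{FI1}. The remaining frequencies have total weight $\sum_{|k|>1/\ell}|k|^{s-2d}\lesssim\theta$. If $\sigma\le N^{s/d-1}$, we use $|\hat\nu(k)|\le2$ and $\theta=\ep$. Otherwise, Hoeffding's inequality and \eqref{DV} give $\E_{f_N}|\hat\nu(k)|^2\lesssim H_N+1/N$, and $\theta(H_N+1/N)\le\sigma H_N+\ep$. This proves \eqref{FI1}.\qed

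\section{The modulated free energy argument}\label{sec:MFE}

\subsection{The evolution inequality}
We use the entropy solutions of \cite{BJW,CRS}, written in a form that includes mixed flows and zero temperature. Since $\dv(\M\nabla f)=-\Delta f$, conditions (a) and (b) below express equation \eqref{liou}.

\begin{mydef}\label{def:ent}
An \emph{entropy solution} is a weakly continuous curve $(f_N^t)_{t\ge0}$ of admissible measures for which there is a Borel field $V=(V_1,\dots,V_N)$ such that:
\begin{enumerate}
\item[(a)] for a.e.\ $t$, $V_if_N=\sigma\nabla_{x_i}f_N+\frac{f_N}N\sum_{j\ne i}\nabla\g(x_i-x_j)$ in distributions off $\triangle_N$;
\item[(b)] $\partial_tf_N+\sum_i\dv_{x_i}(f_N\M V_i)=0$ in distributions on $(0,\infty)\times(\T^d)^N$;
\item[(c)] $\Fc_N(f_N^t)+\frac1N\int_0^t\int|V|^2df_N^\tau\,d\tau\le\Fc_N(f_N^0)$ for all $t\ge0$.
\end{enumerate}
\end{mydef}

\begin{lemma}\label{lem:exist}
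Every admissible $f_N^0$ is the initial value of an entropy solution. If $\sigma=0$, the pushforward of $f_N^0$ by the flow of \eqref{SDE} is one.
\end{lemma}

The proof is in the appendix. The next inequality is due to \cite{BJW} for gradient flows and to \cite{Se} for $\sigma=0$. We give a proof that covers mixed flows with noise and our class of solutions $\mu$.

\begin{prop}\label{prop:evol}
If $f_N$ is an entropy solution and $\mu$ is a regular solution of unit mass, then
\[
E_N(f_N^t,\mu^t)\le E_N(f_N^0,\mu^0)+\int_0^t\E_{f_N^\tau}A_N[\M u^\tau]\,d\tau,
\]
where the commutator at time $\tau$ is taken relative to $\mu^\tau$.
\end{prop}
\begin{proof}
Let $\psi:=\sigma\log\mu+\g*\mu$, so that $u=\nabla\psi$, and let $v:=\M u$. Then $\partial_t\mu=-\dv(\mu v)$ and $u\cdot v=-|u|^2$. Consequently
\begin{equation}\label{dtpsi}
\partial_t\psi=-\sigma\dv v+|u|^2+\bar k_v,\qquad\frac d{dt}\g[\mu]=k_v[\mu],
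\end{equation}
where $\bar k_v(x)=\int k_v(x,y)\,d\mu(y)$. The terms involving $\g$ are justified by computing with $\g_r$ and letting $r\to0$, using \eqref{heatv}.

By \eqref{landau} and \eqref{dtpsi}, on bounded time intervals we have $u\in L^2_tC_x$ and $\partial_t\psi\in L^1_tC_x$. After mollification, $\int\psi\,d\mu_N$ may therefore be used as a test function in (b). Write $\langle\,\cdot\,\rangle$ for the average over $i$ and over $f_N^t$, with functions on $\T^d$ evaluated at $x_i$. We obtain
\begin{equation}\label{testpsi}
\frac d{dt}\langle\psi\rangle=\langle\partial_t\psi+u\cdot\M V_i\rangle.
\end{equation}

Next, let $\chi_\epsilon:=\prod_{i<j}\chi(|x_i-x_j|/\epsilon)$, where $\chi$ is smooth, vanishes on $[0,1]$, and equals one on $[2,\infty)$. Test (a) with $\chi_\epsilon v(x_i)$ and sum over $i$. For a.e.\ $t$ the field $v$ is $C^1$. Hence $\sum_iv(x_i)\cdot\nabla_{x_i}\chi_\epsilon$ is bounded uniformly in $\epsilon$, and it tends to zero off $\triangle_N$. Also $|k_v|\lesssim\|\nabla v\|_{L^\infty}(1+|\g|)$ is integrable by admissibility. Dominated convergence gives
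\begin{equation}\label{ibp}
\langle v\cdot V_i\rangle=-\sigma\langle\dv v\rangle+\frac1{2N^2}\E_{f_N^t}\sum_{i\ne j}k_v(x_i,x_j).
\end{equation}

Finally, $E_N=\Fc_N(f_N)-\langle\psi\rangle+\frac12\g[\mu]$. By (c) and \eqref{dtpsi}--\eqref{ibp}, the increment of $E_N$ over $[0,t]$ is at most the time integral of
\[
-\big\langle|V_i|^2+|u|^2+u\cdot(\M+\M^{\mathsf T})V_i\big\rangle+\E_{f_N}A_N[v].
\]
Since $\M+\M^{\mathsf T}=-2\I$, the first term equals $-\langle|V_i-u|^2\rangle\le0$.
\end{proof}

\subsection{Conclusion of the proofs}\label{ssec:gron}
By \eqref{Linf}, Proposition \ref{prop:FI} applies at every time with $K=\|\mu^0\|_{L^\infty}$. It gives \eqref{coer}. Combined with Proposition \ref{prop:evol}, it also gives
\[
\Ec_N^t\le\Ec_N^0+C\int_0^t\|\nabla u^\tau\|_{L^\infty}\Ec_N^\tau\,d\tau,\qquad C=C(d,s,\M).
\]
The function $\Ec_N^t$ is nonnegative, and it is locally bounded by (c). Gr\"onwall's lemma and \eqref{Lip} yield
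\[
\Ec_N^t\le\Ec_N^0\exp\Big(C\int_0^t\|\nabla u^\tau\|_{L^\infty}d\tau\Big)\le\mathcal A\,\Ec_N^0.
\]
For $f_N^0=(\mu^0)^{\otimes N}$ one has $E_N(f_N^0,\mu^0)=-\g[\mu^0]/(2N)\le0$. This proves Theorem \ref{thm:main} for the solution constructed in Section \ref{ssec:exist}.

On a bounded time interval, the same argument applies to any regular solution with datum $\mu^0$, with constants depending on that solution. Take $f_N^0=(\mu^0)^{\otimes N}$ and let $N\to\infty$. Every regular solution is then the limit of the same empirical measures. This proves uniqueness and completes the proofs of Theorems \ref{thm:PDE} and \ref{thm:main}.\qed

\section{Sharpness}\label{sec:sharp}

\subsection{Trial laws}
We prove Theorem \ref{thm:sharp}(i). The lower bounds follow from Proposition \ref{prop:FI}, so only trial laws are needed. Note that $\sigma\le\theta$, because $\sigma\le1$.

Bisect $[0,1)^d$ repeatedly, cycling through the coordinate directions. Level $k$ consists of $2^k$ translates of one box, whose sides are comparable to $r_k:=2^{-k/d}$. For a box $B$ of level $k$ with halves $B^\pm$, put
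\[
\pi_B:=\frac{\mathbf 1_B}{|B|},\qquad h_B:=\frac{\mathbf 1_{B^+}-\mathbf 1_{B^-}}{|B|},\qquad I_k:=\g[\pi_B],\qquad\mathsf b_k:=\g[h_B].
\]
Since $\pi_{B^\pm}=\pi_B\pm h_B$, we have $\mathsf b_k=I_{k+1}-I_k$. A bump function $\varphi$ at scale $r_k$ supported in $B^+$ has $\int\varphi h_B\gtrsim1$ and $\|\varphi\|_{\dot H^a}^2\lesssim r_k^s$. By duality, $\mathsf b_k\gtrsim r_k^{-s}$.

For $k<k_*$ and $m\ge0$, let $w_{k,m}$ be a probability density with respect to the uniform law on $\{\pm1\}^m$. Assume that it depends only on $|\Sigma|$, where $\Sigma$ is the sum of the signs. We build a law $f_N$ as follows. Start with all labels in the box of level zero. In each box $B$ of level $k<k_*$ containing $m_B$ labels, send the labels to $B^\pm$ according to signs with density $w_{k,m_B}$, independently in different boxes. At level $k_*$, place the particles independently and uniformly in their boxes. Then
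\begin{equation}\label{trial}
NH_N(f_N|1)=\sum_{k<k_*}\sum_B\E\,\mathrm{Ent}(w_{k,m_B}),\qquad\E_{f_N}F_N(\ux,1)=\frac1{2N^2}\sum_{k<k_*}\mathsf b_k\sum_B\E(\Sigma_B^2-m_B).
\end{equation}
Here $B$ runs over the boxes of level $k$, and $\mathrm{Ent}$ is entropy relative to the uniform law.

The first identity is the chain rule. For the second, let $B_k(i)$ be the box of level $k$ containing label $i$, and consider
\[
\sum_{i\ne j}\iint\g(x-y)\,d\pi_{B_k(i)}(x)\,d\pi_{B_k(j)}(y).
\]
This vanishes at $k=0$, and its mean at $k=k_*$ is $2N^2\E_{f_N}F_N$. The signs are conditionally centered, and they are independent in different boxes. So the conditional mean of the increment from $k$ to $k+1$ is that of $\mathsf b_k\sum_B(\Sigma_B^2-m_B)$.

\emph{The case $s>0$.} For $m\ge2$ and uniform signs, let $Y:=\Sigma^2/m-1$. Then $\E Y=0$, $\E Y^2\ge1$ and $\E Y^4\le C$, so $\E|Y|\ge c$. Take $w_{k,m}=1$ for $m\le1$, and otherwise
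\[
w_{k,m}:=1-\frac{\delta_k}2\big(\operatorname{sgn}Y-\E\operatorname{sgn}Y\big),\qquad\text{where }\delta_k\ge0,\quad\sum_k\delta_k\le\frac12.
\]
Then $|w_{k,m}-1|\le\delta_k$, so $\mathrm{Ent}(w_{k,m})\le\delta_k^2$. For $m\ge2$, the mean of $\Sigma^2-m$ under $w_{k,m}$ is at most $-c\delta_km$.

The number $m_B$ is determined by the signs drawn in the ancestors of $B$. Its law therefore has density between $\frac12$ and $2$ with respect to the binomial law with parameters $N$ and $2^{-k}$. With $n_k:=Nr_k^d$, it follows that
\[
\mathbb P(m_B\ge2)\lesssim\min(1,n_k^2),\qquad\E\big(m_B\mathbf 1_{m_B\ge2}\big)\gtrsim\min(n_k,n_k^2).
\]
Hence \eqref{trial} gives
\[
E_N(f_N,1)\le\sum_k\frac{2^k\min(1,n_k^2)}N\Big(C\theta\delta_k^2-c\,\delta_k\frac{r_k^{-s}\max(1,n_k)}N\Big).
\]
Let $\varrho:=\ell n^{-1/s}\le\ell$. Set $\delta_k=0$ unless $\varrho/2\le r_k\le\ell$. For those levels set
\[
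\delta_k:=c_1\frac{r_k^{-s}\max(1,n_k)}{\theta N}=c_1\max\big((\varrho/r_k)^s,(r_k/\ell)^{d-s}\big),
\]
and take $k_*$ beyond all of them. Since $0<s<d$, we have $\sum_k\delta_k\lesssim c_1$. For $c_1$ small,
\[
E_N(f_N,1)\le-\frac{c\,\theta}n\sum_{\varrho/2\le r_k\le\ell}\Big(\frac{r_k}\ell\Big)^{d-2s}\le-c'\theta\,\omega(n).
\]
In the last step we keep the coarsest level if $s<d/2$ and the finest level if $s>d/2$. If $s=d/2$, we use that there are at least $c(1+\log n)$ levels.

\emph{The case $s=0$.} Here $\theta=\ell^d$ and $I_k=\log(1/r_k)+O(1)$, so $0\le\mathsf b_k\le C$. Let $k_*$ be the first level with $r_{k_*}\le\ell$. Then $2^{k_*}\le2\ell^{-d}\le2N$. Put $\eta_k:=r_{k_*}/r_k$, and let $w_{k,m}$ be the density of the uniform law conditioned on $|\Sigma|\le1+\eta_k\sqrt m$. By Stirling's formula, this event has probability at least $c\eta_k$. Now \eqref{trial} gives
\begin{gather*}
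\sigma H_N(f_N|1)\le\frac\theta N\sum_{k<k_*}2^k\log\frac C{\eta_k}\lesssim\frac1N,\\
\E_{f_N}F_N\le\frac1{2N^2}\sum_{k<k_*}\mathsf b_k\big(2^{k+1}+2\eta_k^2N-N\big)\le-\frac{I_{k_*}}{2N}+\frac CN\le-\es+\frac{C'}N.
\end{gather*}
This proves part (i).\qed

\subsection{The entropy at large times}
We prove Theorem \ref{thm:sharp}(ii). Let $\Phi(\sigma):=\inf_{f_N}E_N(f_N,1)$. For $\sigma>0$ the infimum is attained by the Gibbs measure $\mathbb P_\sigma\propto e^{-NF_N(\ux,1)/\sigma}d\ux$. By part (i), there is $c_2>0$ such that
\[
\E_{\mathbb P_\sigma}F_N\le\Phi(\sigma)\le-c_2\ep.
\]

Since $\Fc_N$ is bounded below, (c) provides times $t_k\to\infty$ at which (a) holds and $\int|V|^2df_N^{t_k}\to0$. The entropies of $f_N^{t_k}$ are bounded, so a subsequence converges weakly in $L^1$ to some $f^\infty$. Passing to the limit in (a) shows that $f^\infty$ is a multiple of $\mathbb P_\sigma$ on each component of the complement of $\triangle_N$. If $d\ge2$ there is one component. If $d=1$, relabelings permute the components transitively. In both cases
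\[
\E_{f^\infty}F_N=\E_{\mathbb P_\sigma}F_N\le-c_2\ep.
\]

We claim that some $\sigma'\le C\theta$ satisfies $\Phi(\sigma')\ge-\frac12c_2\ep$. The function $\omega$ is nonincreasing and submultiplicative on $[1,\infty)$. If $L\ge1$ and $L\theta\le1$, part (i) gives
\[
\Phi(L\theta)\ge-CL\,\omega\big(L^{\frac d{d-s}}\big)\,\ep.
\]
Because $s>0$, the factor $L\omega(L^{d/(d-s)})$ tends to zero as $L\to\infty$. Fixing $L$ large proves the claim when $\theta\le1/L$.

If $\theta>1/L$, then $\ep\ge\omega(N)/L$. For large $\sigma'$, apply Lemma \ref{lem:cavity} with $\mu=1$ and $\phi=(\g-\inf\g)/\sigma'$. Here $\tilde\phi=\g/\sigma'$ and $\phi\lesssim\q_1/\sigma'$. Lemma \ref{lem:virial} with $r=1$ then gives
\[
\Phi(\sigma')\ge-C\omega(\sigma'N)\ge-C\omega(\sigma')\omega(N).
\]
A sufficiently large constant $\sigma'$ proves the claim in this case too.

By the definition of $\Phi(\sigma')$,
\[
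\sigma'H_N(f^\infty|1)\ge\Phi(\sigma')-\E_{f^\infty}F_N\ge\tfrac12c_2\,\theta\,\omega(n).
\]
So $H_N(f^\infty|1)\gtrsim\omega(n)$. The entropy is lower semicontinuous, and $\mu^t\to1$ uniformly by \eqref{Linf}. Part (ii) follows.\qed

\subsection{Proof of Proposition \ref{prop:ex}}
(i) The points $x_i=(i/N,0,\dots,0)$ form a subgroup of $\T^d$. Since $\nabla\g$ is odd, they are stationary. The Fourier coefficient of $\mu_N$ at $(0,1,0,\dots,0)$ equals one, so $\Ec_N\ge c$ by \eqref{coer}.

(ii) Choose a smooth probability density $\mu^0$ that vanishes on $B(0,\frac18)$, and such that $\mu^0-1$ is radial and compactly supported in $B(0,\frac14)$. Let $M(x)$ be the mean of $\mu^0$ over $B(0,|x|)$. By Newton's theorem, \eqref{lim} is solved by the pushforward $\mu^t$ of $\mu^0$ under
\[
X_t(x)=x\,\big(e^{-\cs t}+(1-e^{-\cs t})M(x)\big)^{1/d},
\]
extended by the identity outside $B(0,\frac14)$. This map is a smooth diffeomorphism with Jacobian $e^{-\cs t}+(1-e^{-\cs t})\mu^0$.

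For $0<\delta<1$, the same formula gives the regular solution $\nu$ with datum $\nu^0=(1-\delta)\mu^0+\delta$. Choose $t$ with $e^{-\cs t}=\delta$. Since $\nu^0\ge\delta$, the formula for the Jacobian shows that $\nu^t\ge\frac12$ everywhere. On the other hand, $\mu^t$ vanishes on $B(0,\delta^{1/d}/8)$. Testing against a bump function in this ball gives
\[
\g[\nu^t-\mu^t]\gtrsim\delta^{1+2/d},\qquad\text{whereas}\qquad0<\g[\nu^0-\mu^0]\lesssim\delta^2.
\]

Start the particles from $(\nu^0)^{\otimes N}$. For every $\tau$,
\[
F_N(\ux,\mu^\tau)=F_N(\ux,\nu^\tau)+\int\g*(\nu^\tau-\mu^\tau)\,d(\mu_N-\nu^\tau)+\tfrac12\g[\nu^\tau-\mu^\tau].
\]
By Theorem \ref{thm:main} applied to $\nu$, the expectations of the first two terms on the right vanish as $N\to\infty$. So \eqref{main} for $\mu$ would imply $\delta^{1+2/d}\lesssim\mathcal A\delta^2$ for all small $\delta$. This is false for $d\ge3$.\qed

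\appendix
\section{Proof of Lemma \ref{lem:exist}}
Let $\sigma>0$. Replace $\g$ by the smooth potential $\g-\q_r=\g_r-m_r$, with $r\le1$. These potentials are uniformly bounded below and increase to $\g$ as $r\downarrow0$. They also converge to $\g$ in $C^1$ on compact sets away from the origin.

The regularized equation has a solution $f_r$ with datum $f_N^0$, smooth and positive for $t>0$. With the corresponding field $V_r$, it satisfies (a)--(c) for the regularized potential. The right side of (c) is at most $\Fc_N(f_N^0)$. Hence, for fixed $N$ and $\sigma$, the entropy of $f_r^t$ and the action $\int_0^\infty\!\int|V_r|^2df_r^t\,dt$ are bounded uniformly in $r$ and $t$. By (b), the curves $f_r$ are equicontinuous in the Wasserstein distance.

Along a subsequence, $f_r^t\rightharpoonup f_N^t$ weakly in $L^1$ for every $t$. Moreover, on bounded time intervals, $V_rf_r\rightharpoonup Vf_N$ as measures for some field $V$, and the action is lower semicontinuous \cite[Theorem 5.4.4]{AGS}. The linear relations (a) and (b) pass to the limit. The entropy is lower semicontinuous. For the energy, bound $\g-\q_r$ from below by $\g-\q_{r'}$ with $r'$ fixed, let $r\to0$, and then let $r'\to0$ by monotone convergence. This gives (c).

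Let $\sigma=0$. Along \eqref{SDE} the energy has derivative $\frac1N\sum_iV_i\cdot\M V_i=-\frac1N|V|^2$, which excludes collisions if $s\ge0$. If $s<0$, then $d=1$ and $\g$ is convex on $(0,1)$. Label the particles in cyclic order. If the gap $x_{i+1}-x_i$ is smallest, then $x_{i+1}-x_{i+1-m}\le x_i-x_{i-m}$ for $1\le m<N$, with differences taken in $(0,1)$. By convexity this gap has nonnegative derivative, so again there are no collisions. In both cases the flow is global off $\triangle_N$, and the pushforward of $f_N^0$ satisfies (a)--(c).\qed

\end{document}
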